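\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{times}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\DAGWprob}{\textup{DAGW}}
\DeclareMathOperator{\DAGW}{DAG\text{-}w}

\begin{document}

\title{A Short Proof that DAG-width is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amiri, Kreutzer and Rabinovich proved in~\cite{AKR} that it is \pspace-complete to decide, given a digraph and a number~$k$, whether the DAG-width of the digraph is at most~$k$. We give a short proof of this theorem. A quantified boolean formula is translated directly into a digraph with linearly many vertices, in which universal quantifiers, existential quantifiers and clauses are all represented by cliques on four vertices. The robber's strategy rests on the fact that three cops cannot fill such a clique.

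The same digraphs show that a DAG decomposition of optimal width of an $N$-vertex digraph may need $2^{\Omega(N)}$ bags, even if a constant additive error in the width is allowed.
\end{abstract}

\section{Introduction}

Many problems that are hard on general graphs can be solved by dynamic programming once a tree decomposition of small width is at hand. This has led to a search for decompositions that take the direction of edges into account. Among the resulting measures are \emph{directed tree width}~\cite{JRST}, \emph{DAG-width}~\cite{BDHKO} and \emph{Kelly-width}~\cite{HK}. Like tree width~\cite{ST}, each of them is closely tied to a game in which a team of cops chases a robber through the graph.

Our subject is DAG-width. Berwanger et al.~\cite{BDHKO} characterised it by a monotone game with a visible robber and showed that digraphs of DAG-width at most~$k$ can be recognised in polynomial time for every fixed~$k$. Amiri, Kreutzer and Rabinovich~\cite{AKR} proved that the problem is \pspace-complete when $k$ is part of the input. They also constructed digraphs on $N$ vertices whose optimal decompositions have $2^{\Omega(\sqrt N)}$ bags, and showed that a small additive error in the width does not bring the size down to a polynomial.

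Their hardness proof, the only one we know of, has three stages. It starts with a recursively defined family of digraphs, on which the winning strategy of the cops is shown to be unique up to inessential changes. The family is then extended to encode tautologies, and extended again to encode existential quantifiers. Every variable contributes several cliques of linear size.

We give a reduction in one stage and verify it by one short lemma for each player. The overall plan is that of~\cite{AKR}. From there we take the use of one level per quantifier, the storage of a truth value as a cop on one of two vertices, the cliques that force a cop onto such a vertex, the small cliques that close a level behind the robber, and the clause cliques that can be cleared only with a cop released from a variable.

Three changes make the proof shorter. First, the cops who are not yet needed are tied down by one clique shared by all levels, so that exactly three cops are spare on every level. Second, an existential quantifier becomes a single clique with two exits, and the robber treats both kinds of quantifier in the same way. Third, the entrance of a level has edges to everything that lies ahead. The robber can then ignore where else the cops go, and no classification of cop strategies is needed.

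The proof uses two known results: the game characterisation of DAG-width and the \pspace-completeness of quantified boolean formulas. It is contained in Sections~\ref{sec:constr} and~\ref{sec:pspace}. In Section~\ref{sec:big} we derive from it the lower bounds of~\cite{AKR} on the size of decompositions, with $2^{\Omega(N)}$ in place of $2^{\Omega(\sqrt N)}$.

\section{DAG-Width and Its Game}\label{sec:prelims}

\subsection{Preliminaries}

Graphs are finite and directed and have neither loops nor parallel edges. In a \emph{clique}, any two vertices are joined in both directions. A set $X$ \emph{guards} a set $W$ if every edge that starts in $W$ ends in $W\cup X$.

A \emph{DAG decomposition} of $G$ consists of an acyclic graph $D$ and a \emph{bag} $B_d\subseteq V(G)$ for each $d\in V(D)$. Write $d\le e$ if $e$ is reachable from $d$, and put $B_{\ge d}=\bigcup_{d\le e}B_e$. The requirements are:
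\begin{enumerate}
\item every vertex of $G$ lies in a bag;
\item $B_d\cap B_f\subseteq B_e$ whenever $d\le e\le f$;
\item the empty set guards $B_{\ge d}$ for every source $d$ of $D$;
\item $B_d\cap B_e$ guards $B_{\ge e}\setminus B_d$ for every edge $(d,e)$ of $D$.
\end{enumerate}
The \emph{width} of the decomposition is the largest size of a bag, and $\DAGW(G)$ is the least width of a DAG decomposition of $G$. We write \DAGWprob{} for the problem of deciding, given $G$ and $k$, whether $\DAGW(G)\le k$.

\subsection{The Cops and Robber Game}

A \emph{position} of the game with $k$ cops on $G$ is a pair $(C,r)$. Here $C$ is the set of at most $k$ vertices \emph{occupied} by cops, and $r\notin C$ is the vertex of the robber. Vertices outside $C$ are \emph{vacant}. The robber \emph{sees} a vertex $v$ if there is a directed path from $r$ to $v$ all of whose vertices, except possibly $v$, are vacant. In particular he sees $r$.

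A play starts in $(\emptyset,r)$ for a vertex $r$ of the robber's choice. A round from position $(C,r)$ has two steps.
\begin{enumerate}
\item The cops announce a set $C'$ of at most $k$ vertices. It must contain every vertex of $C$ that the robber sees.
\item The robber chooses a vertex $r'\notin C'$ that he sees in $(C,r)$, and the new position is $(C',r')$. If there is no such vertex, he is \emph{captured}.
\end{enumerate}
The cops win if they capture the robber, and the robber wins if the play is infinite.

This is the usual robber-monotone game. The condition in the first step says that the cops may not open a vertex to the robber that he could not reach before. Under this condition, the vertices to which he can run are exactly the vacant vertices that he sees.

\begin{theorem}[{Berwanger et al.~\cite[Lemma~15 and Theorem~16]{BDHKO}}]\label{thm:game}
$\DAGW(G)\le k$ if and only if $k$ cops have a winning strategy on $G$.
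\end{theorem}

\section{The Construction}\label{sec:constr}

Let $\phi=Q_1X_1\ldots Q_nX_n\,\psi$ be a quantified boolean formula without free variables, where $\psi$ is a conjunction of $m$ clauses. Deciding whether such a formula is true is \pspace-complete~\cite{SM}. By adding unused variables we may assume $n\ge2$. We define a graph $G_\phi$ (see Figure~\ref{fig:levels}), on which the game will be played with
\[k=5n+3\]
cops. Its vertex set is the disjoint union of the following sets.
\begin{itemize}
\item For each $i\in\{1,\ldots,n\}$ there are a \emph{reserve} $M_i$ of five vertices, a \emph{gate} $A_i$ of four vertices, and two \emph{literals} $x_i^0$ and $x_i^1$, which we identify with $\neg X_i$ and $X_i$.
\item If $Q_i=\forall$, there are two \emph{traps} $T_i^0,T_i^1$ of \emph{level} $i$. Every vertex of $T_i^b$ has the \emph{exit} $x_i^b$.
\item If $Q_i=\exists$, there is one trap of level $i$. Two of its vertices have the exit $x_i^0$, and the other two have the exit $x_i^1$.
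\item For each clause $c$ there is a trap $T_c$ of level $n+1$.
\end{itemize}
Every trap is a clique on four vertices, so $G_\phi$ has at most $19n+4m$ vertices.

Put $A_0=M_1\cup\dots\cup M_n$. For $0\le i\le n$, let $V_i$ consist of all vertices except those in $M_1,\ldots,M_i$ and in the traps of levels $1,\ldots,i$. Apart from the edges inside traps, $G_\phi$ has edges
\begin{enumerate}[(E1)]
\item from each vertex of $A_i$ to all other vertices of $V_i$, for $0\le i\le n$;
\item from each vertex in a trap of level $i\le n$ to its exit and to all of $M_i$;
\item from each literal $x_i^b$ to all of $A_i$;
\item from each vertex of $T_c$ to all of $A_1\cup\dots\cup A_n$ and to all literals that do \emph{not} occur in $c$.
\end{enumerate}

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth,
  blk/.style={draw,rounded corners,minimum height=7mm,minimum width=11mm},
  lit/.style={draw,circle,inner sep=1pt}]
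\begin{scope}
  \node[blk] (A) at (0,0) {$A_{i-1}$};
  \node[blk] (T0) at (-1.7,-1.2) {$T_i^0$};
  \node[blk] (T1) at (1.7,-1.2) {$T_i^1$};
  \node[blk] (M) at (0,-2.5) {$M_i$};
  \node[lit] (x0) at (-1.7,-2.5) {$x_i^0$};
  \node[lit] (x1) at (1.7,-2.5) {$x_i^1$};
  \node[blk] (B) at (0,-3.7) {$A_i$};
  \foreach \u/\v in {A/T0,A/T1,T0/M,T1/M,T0/x0,T1/x1,x0/B,x1/B}
    \draw[->] (\u) -- (\v);
\end{scope}
\begin{scope}[xshift=6.2cm]
  \node[blk] (A) at (0,0) {$A_{i-1}$};
  \node[blk,minimum width=44mm] (T) at (0,-1.2) {trap};
  \foreach \p/\x in {p/-1.9,q/-1.3,r/1.3,s/1.9}
    \node[circle,fill,inner sep=1.3pt] (\p) at (\x,-1.2) {};
  \node[blk] (M) at (0,-2.5) {$M_i$};
  \node[lit] (x0) at (-1.6,-2.5) {$x_i^0$};
  \node[lit] (x1) at (1.6,-2.5) {$x_i^1$};
  \node[blk] (B) at (0,-3.7) {$A_i$};
  \foreach \u/\v in {A/T,T/M,p/x0,q/x0,r/x1,s/x1,x0/B,x1/B}
    \draw[->] (\u) -- (\v);
\end{scope}
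\end{tikzpicture}
\caption{Level $i$ for $Q_i=\forall$ (left) and for $Q_i=\exists$ (right). An arrow stands for all edges in its direction. Most edges of type (E1) are not drawn.}
\label{fig:levels}
\end{figure}

For a word $\alpha=\alpha_1\ldots\alpha_i\in\{0,1\}^i$ with $0\le i\le n$, let $\phi_\alpha$ arise from $\phi$ by deleting the first $i$ quantifiers and substituting $\alpha_j$ for $X_j$. The cops will store $\alpha$ by occupying
\[
S_\alpha=\{x_1^{\alpha_1},\ldots,x_i^{\alpha_i}\}\;\cup\;A_1\cup\dots\cup A_i\;\cup\;M_{i+1}\cup\dots\cup M_n .
\]
Note that
\[
A_i\subseteq S_\alpha\subseteq V_i\qquad\text{and}\qquad |S_\alpha|=5n=k-3 .
\]
For the empty word we have $S_\alpha=A_0$. To pass from $S_\alpha$ to $S_{\alpha b}$, the five cops on $M_{i+1}$ move to $A_{i+1}\cup\{x_{i+1}^b\}$.

The idea is that the three spare cops cannot fill a trap, so they have to cut it off at an exit. On a universal level the robber determines the exit by choosing the trap. On an existential level the cops determine it, by using two cops to block the way to the other exit.

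\begin{observation}\label{obs:closed}
Let $\alpha\in\{0,1\}^i$ with $i<n$, and let all of $S_\alpha$ be occupied. A robber in $V_i$ sees only vertices of $V_i$, and a robber in $V_{i+1}$ sees only vertices of $V_{i+1}$. Moreover, a robber in $V_i$ sees no vertex of a trap of level $i+1$ unless he is in that trap.
\end{observation}
\begin{proof}
An edge that leaves $V_i$, leaves $V_{i+1}$, or enters a trap of level $i+1$ from outside is of type (E1) and starts in $A_0\cup\dots\cup A_i$. All vertices of this set that lie in $V_i$ belong to $S_\alpha$.
\end{proof}

\section{\pspace-Completeness}\label{sec:pspace}

We first show how the cops win if the formula is true.

\begin{lemma}\label{lem:cops}
Let $\alpha\in\{0,1\}^i$ be such that $\phi_\alpha$ is true. Then $k$ cops win from every position $(S_\alpha,r)$ with $r\in V_i$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. For $i=n$ the robber is on a vacant literal or in a trap $T_c$. On a literal $x_j^b$ he sees only this literal and the occupied gate $A_j$, and the cops capture him by moving to $A_j\cup\{x_j^b\}$. In $T_c$ he can reach only $T_c$ and vacant literals. As $\alpha$ satisfies $c$, some literal $y\in S_\alpha$ occurs in $c$. No edge leads to $y$ from $T_c$ or from a literal, so he does not see $y$. The cops move to $(S_\alpha\setminus\{y\})\cup T_c$, which has $k$ vertices. The robber can only flee to a literal, where he is captured as before.

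Now let $i<n$ and $j=i+1$. If $Q_j=\forall$, choose $b$ such that the robber is in $T_j^b$, or $b=0$ if he is in neither trap of level $j$. If $Q_j=\exists$, choose $b$ such that $\phi_{\alpha b}$ is true. In both cases $\phi_{\alpha b}$ is true. The cops stay on $S_\alpha$ and occupy $x_j^b$. If $Q_j=\exists$, they also occupy the two trap vertices with exit $x_j^{1-b}$. By Observation~\ref{obs:closed} the robber stays in $V_i$. As $M_j$ is occupied, he is now in a trap of level $j$ or in $V_j$.

Suppose that he is in a trap $T$ of level $j$. Every vacant vertex of $T$ has the exit $x_j^b$; for $Q_j=\forall$ this holds because he was in $T$ already, by Observation~\ref{obs:closed}. So he sees only vertices of $T\cup M_j\cup\{x_j^b\}$. The cops move to these $10\le k$ vertices and capture him.

Suppose that he is in $V_j$. Then he sees only vertices of $V_j$, and all occupied vertices of $V_j$ belong to $S_{\alpha b}$. So the cops may move to $S_{\alpha b}$. The robber stays in $V_j$, and the induction hypothesis applies.
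\end{proof}

We turn to the robber. For $\alpha\in\{0,1\}^i$, call $(C,r)$ an \emph{$\alpha$-position} if $r\in A_i$ and $S_\alpha\setminus A_i\subseteq C$. We assume nothing about where the other cops are.

\begin{lemma}\label{lem:robber}
Let $\alpha\in\{0,1\}^i$ and let $T$ be a trap of level $i+1$. From every $\alpha$-position the robber can achieve the following against $k$ cops.
\begin{enumerate}[(a)]
\item If $i<n$, he wins or reaches an $\alpha b$-position for some $b$ such that $x_{i+1}^b$ is the exit of a vertex of $T$.
\item If $i=n$ and $T=T_c$ for a clause $c$ that is false under $\alpha$, he wins.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=S_\alpha\cup T\cup A_{i+1}$, where $A_{n+1}=\emptyset$. The robber maintains the invariant
\begin{center}
$S_\alpha\setminus A_i$ is occupied, and he sees all of $Z$.
\end{center}
It holds in every $\alpha$-position by (E1), since $Z\subseteq V_i$. Suppose that it holds and that the cops announce $C'$. Then $C'$ contains $S_\alpha\setminus A_i$, and the robber may move to any vertex of $Z\setminus C'$.

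If $A_i\not\subseteq C'$, he moves to $A_i\setminus C'$ and is in an $\alpha$-position. Otherwise $S_\alpha\subseteq C'$, so $C'$ has at most three further vertices. Hence there is a vertex $t\in T\setminus C'$ and, if $i<n$, a vertex $a\in A_{i+1}\setminus C'$.

In case (a), let $x_{i+1}^b$ be the exit of $t$. If it lies in $C'$, the robber moves to $a$ and has reached an $\alpha b$-position. If not, he moves to $t$. The path $t,x_{i+1}^b,a$ is then vacant, so he sees $T\cup M_{i+1}\cup V_{i+1}$, and this set contains $Z$.

In case (b) he moves to $t$. No literal of $S_\alpha$ occurs in $c$, so by (E4) he sees $S_\alpha\cup T=Z$.

Thus he keeps the invariant forever, and wins, unless he reaches an $\alpha b$-position as in (a).
\end{proof}

\begin{theorem}\label{thm:main}
\DAGWprob{} is \pspace-complete.
\end{theorem}
\begin{proof}
The graph $G_\phi$ can be computed in polynomial time. For hardness it therefore suffices, by Theorem~\ref{thm:game}, to show that $k$ cops win on $G_\phi$ if and only if $\phi$ is true. If $\phi$ is true, they move to $A_0$ and win by Lemma~\ref{lem:cops} for the empty word.

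If $\phi$ is false, the robber starts in $A_0$, which gives an $\alpha$-position for the empty word. Suppose that he is in an $\alpha$-position, where $\alpha$ has length $i<n$ and $\phi_\alpha$ is false. If $Q_{i+1}=\forall$, he picks a trap $T_{i+1}^b$ for which $\phi_{\alpha b}$ is false. If $Q_{i+1}=\exists$, he picks the only trap of level $i+1$; here both $\phi_{\alpha0}$ and $\phi_{\alpha1}$ are false. By Lemma~\ref{lem:robber}(a) he wins or reaches an $\alpha b$-position with $\phi_{\alpha b}$ false. Once $\alpha$ has length $n$, some clause is false under $\alpha$, and he wins by Lemma~\ref{lem:robber}(b).

For membership we bound the length of plays, as in~\cite{AKR}. Consider the game on any graph $G$, and let $R$ be the set of vacant vertices that the robber sees. The occupied vertices that he sees are the out-neighbours of $R$ outside $R$. So the moves available to both players depend only on $R$, and so does the number of rounds that the cops need to force a capture. This number is finite if they can win, as there are finitely many positions. If they announce a set $C'$ disjoint from $R$, the robber can stay where he is, and $R$ does not change. Hence cops who win as fast as possible always choose $C'$ to meet $R$. The next set $R$ is contained in $R\setminus C'$, so they win within $|V(G)|$ rounds. A depth-first search of the first $|V(G)|$ rounds of the game tree thus decides the winner in polynomial space.
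\end{proof}

\section{Big Decompositions and Additive Errors}\label{sec:big}

Let $G_n$ be the graph $G_\phi$ for the true formula $\phi$ with $n$ universal quantifiers and no clauses. It has $19n$ vertices. For $t\ge1$, let $G_n^t$ arise from $G_n$ by replacing each vertex with a clique of $t$ \emph{copies}, and each edge $(u,v)$ with all edges from copies of $u$ to copies of $v$. This is a standard way to widen additive gaps; see~\cite{BGHK} for tree width.

\begin{theorem}\label{thm:size}
For $n\ge2$ and $t\ge1$, the graph $G_n^t$ has DAG-width at most $(5n+3)t$, and each of its DAG decompositions of width less than $(5n+4)t$ has at least $2^{n-7}$ bags.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cops} and Theorem~\ref{thm:game}, $G_n$ has a decomposition of width at most $k=5n+3$. Replacing each vertex in each bag by its copies gives the upper bound.

Now take a decomposition of $G_n^t$ of width less than $(k+1)t$. As in~\cite{BDHKO}, it yields a winning strategy in which the cops announce only bags. They begin with the bag of a source $d$ such that the robber is in $B_{\ge d}$, and he cannot leave this set. Whenever they occupy $B_d$ and he is in $B_{\ge d}\setminus B_d$, there is an edge $(d,e)$ such that he is in $B_{\ge e}\setminus B_d$. This set is guarded by $B_d\cap B_e$. So they may move to $B_e$, and he stays in $B_{\ge e}$. The play ends because the decomposition is acyclic.

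For $C\subseteq V(G_n^t)$, let $\overline C$ be the set of vertices of $G_n$ all of whose copies lie in $C$. Then $|\overline{B_d}|\le k$ for every bag. We let $k$ cops on $G_n$ simulate the strategy above, announcing $\overline C$ where it announces $C$, with the simulated robber on a vacant copy of the real robber's vertex. If the real robber sees $v$, then the simulated one sees all copies of $v$, because vacant vertices have vacant copies. Hence the announcements on $G_n$ are legal, and every move of the real robber can be copied. So $k$ cops win on $G_n$ while announcing only sets $\overline{B_d}$.

Let $\alpha\in\{0,1\}^n$. Against this strategy, let the robber start in $A_0$ and apply Lemma~\ref{lem:robber}(a) to $T_1^{\alpha_1},\ldots,T_n^{\alpha_n}$ in turn. As he does not win, he reaches an $\alpha$-position. Thus some $\overline{B_d}$ contains $S_\alpha\setminus A_n$, a set of $k-7$ vertices with one literal for each variable. Such a set $\overline{B_d}$ contains both literals of at most seven variables, so it serves at most $2^7$ words $\alpha$.
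\end{proof}

For fixed $t$, the graph $G_n^t$ has $N=19nt$ vertices, and every decomposition whose width exceeds the optimum by less than $t$ has $2^{\Omega(N)}$ bags. We can also let $t$ grow.

\begin{corollary}
For every $\epsilon\in(0,1)$ there is an infinite class of graphs $G$ whose DAG decompositions of width at most $w+w^{1-\epsilon}$, where $w=\DAGW(G)$, all have super-polynomially many bags.
\end{corollary}
\begin{proof}
Let $p=\lceil1/\epsilon\rceil$ and $t=n^p$, and take $G=G_n^t$. Then $w\le(5n+3)t\le7n^{p+1}$, so $w^{1-\epsilon}\le7n^{p-\epsilon}<t$ for large $n$. By Theorem~\ref{thm:size} the decompositions in question have at least $2^{n-7}$ bags, while $G$ has $19n^{p+1}$ vertices.
\end{proof}

\section{Conclusion}

One digraph with a constant number of vertices per variable and per clause accounts both for the \pspace-hardness of DAG-width and for the size of its decompositions. Lemma~\ref{lem:robber} depends on monotonicity, which keeps the cops on the literals that they have chosen. It would be interesting to know whether a similarly small construction gives hardness for the game without this condition, or for approximating DAG-width within a constant factor.

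\end{document}
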